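\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,enumitem,amsmath,amsthm,amssymb}
\usepackage[square,authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Avg}{\mathrm{Avg}}

\title{Implementable Surplus Divisions with Balanced Transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the efficient surplus divisions that can be fully implemented in subgame-perfect equilibrium when utilities are quasi-linear and transfers balance after every history. One family of linear inequalities is necessary and sufficient, for any number of players, any domain of preferences, and any set of coalition structures in which the players may collude. With two players, a deterministic sequential mechanism with at most six moves suffices. If coalitions contain fewer than half of the players, every efficient division is implementable, and this threshold is sharp for the Shapley value. With three or more players, the only symmetric and neutral division that can be implemented regardless of collusion is the Center of the Imputation Set value. Two rounds of Price-and-Choose implement it.
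\end{abstract}

\section{Introduction}

An arbitrator who does not know the parties' preferences can still lead them to an efficient decision, provided that they know each other well and can exchange money. How much control does she have over the division of the gains? \citet{FKNR} show that the randomized and bidding versions of the Price-and-Choose (P\&C) mechanism of \citet{EN} yield the Center of the Imputation Set (CIS) value, and that adding a right to reject prices yields the Shapley value. They ask for a mechanism that yields a compromise between the two. We determine the whole set of divisions that mechanisms can deliver.

If fines can be paid to an outsider, the classical answer is that every division can be implemented \citep{MR88}. But two parties who only pay each other have no such outsider. In a larger group a third player can collect the fines, but she may be in league with the player who is fined. We therefore require transfers to balance on and off the equilibrium path, and we allow the players to act in coalitions that the arbitrator does not observe.

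An example shows that these requirements matter. Ana, Ben and Carla must decide whether to renovate a house. Ana values the renovation at $6$, and Ben and Carla at $-6$ each. The Shapley value gives Ana a payoff of $2$. In any mechanism that implements it, the equilibrium strategies of Ben and Carla thus hold Ana to at most $2$, whatever she does. Suppose next that Carla is indifferent about the renovation. The Shapley value now gives $3$ to Ana and a total of $-3$ to the other two. But Ben and Carla can use their former strategies and again hold Ana to $2$. Both alternatives have total value zero and no money leaves the group, so they obtain at least $-2$. Every balanced mechanism for the Shapley value therefore rewards collusion.

Our main result, Theorem~\ref{thm:main}, is that obstacles of this kind are the only ones. They form an explicit family of linear inequalities, which we call \emph{compatibility}. Every compatible efficient rule can be implemented exactly and in all equilibria. The domain is arbitrary and the rule need not be continuous. With two players, compatibility reads
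\[
y_1(u)+y_2(\hat u)\ \ge\ \min_{a}\,\bigl(u_1(a)+\hat u_2(a)\bigr)\qquad\text{for all profiles }u,\hat u,
\]
where $y_i(u)$ is the payoff that the rule assigns to player $i$. In this case we need neither lotteries nor simultaneous moves (Theorem~\ref{thm:two}).

The characterization separates the solutions of transferable utility (TU) games. As long as coalitions contain fewer than half of the players, compatibility imposes nothing. Once they can contain half, the Shapley value is lost, even if it is recomputed with each coalition as one player. With three or more players, a division survives all coalition structures if and only if it gives each player her utility from a fixed lottery and fixed transfers, plus a nonnegative share that depends only on aggregate utility (Theorem~\ref{thm:cp}). Symmetry and neutrality then leave only the CIS value.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:impl} proves the characterization. Section~\ref{sec:TU} applies it to TU-game solutions. Section~\ref{sec:POC} gives a collusion-proof pricing mechanism for the CIS value, and Section~\ref{sec:concl} concludes.

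\subsection{Literature Review}

The announce-and-challenge mechanism of \citet{MR88} is our benchmark. With two players it uses off-path payments to an outsider, while with three or more it can be balanced. The case of three or more players without collusion is thus essentially theirs. \citet{HM} object that third parties invite collusion. \citet{BS} show that the force of this objection depends on the side contracts available, and \citet{MT} replace the outsider by lotteries imposed on risk-averse players. Our players are risk neutral and our coalitions act as single decision makers, so neither remedy applies.

\citet{AS90} and \citet{V} study subgame-perfect implementation in abstract environments, and \citet{HS} study backward induction. Their conditions ask for auxiliary sequences or sets of outcomes, whereas ours is an inequality on payoffs. For two players, the necessity of this inequality is the intersection condition of \citet{MR90} and \citet{DS}. \citet{AS91} use an intersection condition to obtain approximate Nash implementation with lotteries. Our contribution in that case is exact implementation by a deterministic, balanced game of perfect information and bounded length. The challenges in this game build on the test sequences of \citet{MR88}.

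Our many-player mechanism adapts the approximate mechanism of \citet{AM92}, in the sequential form due to \citet{GP}, to unknown coalitions. \citet{AM94} achieve exactness with small fines, three or more players and a finite domain. We achieve it in a different way, by making the approximate mechanism an option that any player can buy at an arbitrarily small price.

The closest antecedent of Theorem~\ref{thm:cp} is \citet{M85}. He studies equal sharing above a reference lottery axiomatically, and introduces the axiom that coalitions should not gain by reallocating utility among their members. Our additivity argument is of the kind used with that axiom. What is new here is the equivalence with implementability, through which the reference lottery is forced by budget balance. Worst-case guarantees with cash transfers, which appear in our two-player formula, are studied by \citet{BM}.

\section{The Model}\label{sec:model}

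\paragraph{Primitives.}
The players $N=\{1,\dots,n\}$ choose from a finite set $\A$ of $m$ alternatives, with $n,m\ge2$. An \emph{outcome} is a pair $x=(\mu,t)$, where $\mu\in\Delta(\A)$ is a lottery and $t\in\R^n$ satisfies $\sum_i t_i=0$. Player $i$ has a utility vector $u_i\in\R^{\A}$ and payoff $\mu\cdot u_i+t_i$. For $q\in\R^\A$, we write $\max q$, $\min q$ and $\Avg(q)$ for its largest, smallest and average coordinates. A scalar added to a vector is added to every coordinate.

\paragraph{Coalitions.}
The players are partitioned into at least two \emph{blocks}. A block $S$ controls the moves of its members and maximizes the sum of their payoffs,
\[
U_S(\mu,t)=\mu\cdot u_S+t_S,\qquad u_S=\sum_{i\in S}u_i,\qquad t_S=\sum_{i\in S}t_i .
\]
A \emph{state} $\theta=(\Pi,(u_S)_{S\in\Pi})$ consists of the partition and the utilities of its blocks. It is common knowledge among the players. The arbitrator knows only that it lies in a \emph{domain} $\Theta$, which may be any nonempty set of states. The usual model without collusion is the case in which all blocks are singletons.

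\paragraph{Division Rules.}
Let $w=\sum_{S\in\Pi}u_S$. An alternative is \emph{efficient} if it maximizes $w$. A \emph{division rule} $y$ assigns to each $\theta\in\Theta$ payoffs $(y_S(\theta))_{S\in\Pi}$ that sum to $\max w$. Adding a constant to $u_S$ changes no preference. We require that it add the same constant to $y_S$ and leave the other payoffs unchanged, and we identify states that differ only by such constants.

\paragraph{Subgame-Perfect Implementation.}
A \emph{mechanism} is a game form with finitely many stages, observed past moves, and an outcome at each terminal history. It does not depend on the state. As in \citet{FKNR}, we consider subgame-perfect equilibria (SPE) in pure strategies. A mechanism \emph{implements} $y$ if, at each $\theta\in\Theta$:
\begin{itemize}
\item[(i)] every SPE gives every block $S$ the payoff $y_S(\theta)$;
\item[(ii)] each efficient alternative is selected with probability one in some SPE.
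\end{itemize}
By (i), no SPE gives positive probability to an inefficient alternative.

\section{Balanced Implementation}\label{sec:impl}

Suppose that the players split into camps. Each camp asserts a state, and asserts that all the other players form one block that is lying. The arbitrator must find an outcome that rewards none of the alleged liars.

\begin{definition}[Compatibility]
A \emph{conflict} is a list $(\theta^l,S_l)_{l=1}^r$, where $\theta^l\in\Theta$ and $S_l$ is a block of $\theta^l$, such that the complements $N\setminus S_1,\dots,N\setminus S_r$ partition $N$. A division rule $y$ is \emph{compatible} if, for every conflict,
\begin{equation}\label{eq:C}
\sum_{l=1}^r y_{S_l}(\theta^l)\ \ge\ \min_{a\in\A}\ \sum_{l=1}^r u^l_{S_l}(a).
\end{equation}
\end{definition}

\begin{prop}\label{prop:nec}
Every implementable division rule is compatible.
\end{prop}

\begin{proof}
Fix a conflict and an SPE at each $\theta^l$. For every $l$, let the players in $N\setminus S_l$ follow the SPE chosen at $\theta^l$, and let $(\mu,t)$ be the resulting outcome. At $\theta^l$, this profile is a deviation by the single block $S_l$. Hence $\mu\cdot u^l_{S_l}+t_{S_l}\le y_{S_l}(\theta^l)$. Since $\sum_l t_{S_l}=-\sum_l t_{N\setminus S_l}=0$, summing over $l$ gives \eqref{eq:C}.
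\end{proof}

\subsection{Two-Player Case}

With two players, a state is a profile $u=(u_1,u_2)$, and compatibility becomes
\begin{equation}\label{eq:C2}
y_1(u)+y_2(\hat u)\ge\min(u_1+\hat u_2)\qquad\text{for all }u,\hat u\in\Theta.
\end{equation}
In this subsection, $(a,t)$ means that $a$ is selected and player 2 pays $t$ to player 1. We write $U_i$ for payoffs at $u$ and $\hat U_i$ for payoffs at $\hat u$.

A \emph{ladder} of length $\ell\ge0$ consists of deterministic outcomes $z_1,\dots,z_{\ell+1}$ and movers $i_1,\dots,i_\ell$. At step $k$, player $i_k$ either stops the game at $z_k$ or passes. If all movers pass, the outcome is $z_{\ell+1}$. The \emph{Price-Accept-or-Challenge} mechanism has the following timing.
\begin{enumerate}[label=\roman*)]
\item Player 1 reports $\hat u\in\Theta$, which sets the prices $p=\hat u_2-y_2(\hat u)$. She offers an outcome $x=(a,t)$ with $t\le p(a)$.
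\item Player 2 either accepts $x$, which ends the game, or challenges by submitting an admissible ladder.
\item After a challenge, the ladder is played.
\end{enumerate}
A ladder is \emph{admissible} if its length is between one and four, its first step lets player 1 stop at $(b,p(b))$ for some $b\in\A$, and all its SPE at the \emph{reported} profile give player 2 at most $y_2(\hat u)$. The arbitrator can check this by backward induction.

\begin{thm}\label{thm:two}
Let $n=2$. A division rule is implementable if and only if it satisfies \eqref{eq:C2}. In that case it is implemented by Price-Accept-or-Challenge, which is deterministic, has perfect information, and lasts at most six moves.
\end{thm}

Challenging a true report is useless by construction. The next lemma shows that any false report, however close to the truth, lets player 2 capture everything above player 1's worst outcome on the price list.

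\begin{lem}\label{lem:ladder}
Let $u\ne\hat u$, and set $G=\min(u_1+p)$ and $B=\max w-G$. At the profile $u$:
\begin{enumerate}[label=\roman*)]
\item no SPE of an admissible ladder gives player 2 more than $B$;
\item some SPE of some admissible ladder gives player 2 exactly $B$;
\item for each $\varepsilon>0$, some admissible ladder gives player 2 at least $B-\varepsilon$ in every SPE.
\end{enumerate}
\end{lem}

\begin{proof}
Player 1 obtains at least $G$ by stopping at the first step, which proves (i). Let $b$ minimize $u_1+p$ and put $z=(b,p(b))$. Then $U_1(z)=G$ and $\hat U_2(z)=y_2(\hat u)$. If $b$ is efficient at $u$, the ladder of length one with both outcomes equal to $z$ proves (ii) and (iii).

Otherwise, fix an alternative $a^*$ that is efficient at $u$. Normalize $u_1,u_2,\hat u_1,\hat u_2$ to vanish at $b$, and write
\[
\hat w=\hat u_1+\hat u_2,\qquad d_i=u_i-\hat u_i,\qquad W=w(a^*)>0 .
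\]
Throughout, $j$ denotes the player other than $i$.

A \emph{test} is a ladder $T$ with a unique SPE outcome at $u$ and a unique SPE outcome at $\hat u$. Let $a(T)$ and $\hat a(T)$ be the alternatives selected at these two profiles, and let $U_i(T)$ and $\hat U_i(T)$ be the equilibrium payoffs. Define the \emph{gaps} $\delta_i(T)=U_i(T)-\hat U_i(T)$. Because transfers balance,
\begin{equation}\label{eq:gaps}
\delta_1(T)+\delta_2(T)=w(a(T))-\hat w(\hat a(T)).
\end{equation}
\emph{Shifting} a test, that is, adding one constant to all its transfers, preserves its alternatives and gaps. The test $[c]$ of length zero with outcome $(c,0)$ has gaps $d_i(c)$.

\textbf{Step 1: Splicing two tests.} Let $T,T'$ be tests, at least one of length zero, and suppose that $\delta_i(T)>r>\delta_i(T')$. Shift $T'$ so that $U_i(T)-\hat U_i(T')=r$. Then
\[
U_i(T)-U_i(T')=r-\delta_i(T')>0,\qquad \hat U_i(T')-\hat U_i(T)=\delta_i(T)-r>0 .
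\]
The ladder in which $i$ chooses between $T$ and $T'$ is therefore a test, which we denote by $\langle T,T'\rangle_i^r$. It selects $a(T)$ at $u$ and $\hat a(T')$ at $\hat u$. Player $i$'s gap is $r$, and player $j$'s gap is given by \eqref{eq:gaps}.

\textbf{Step 2: Some test of length at most two selects $a^*$ at $u$ and has a positive gap.} If $d_i(a^*)>0$ for some $i$, take $[a^*]$. Assume therefore that $d_1(a^*),d_2(a^*)\le0$.

Suppose that a player $i$ and alternatives $c,\hat c$ satisfy
\begin{equation}\label{eq:three}
d_i(c)>d_i(\hat c),\qquad w(c)-\hat w(\hat c)-d_i(c)<d_j(a^*),\qquad W-w(c)+d_i(c)>0 .
\end{equation}
By the first inequality we can form $T'=\langle[c],[\hat c]\rangle_i^r$ with $r$ slightly below $d_i(c)$. By the second, $\delta_j(T')=w(c)-\hat w(\hat c)-r<d_j(a^*)$. We can thus form $T=\langle[a^*],T'\rangle_j^{r'}$ with $r'$ slightly above $\delta_j(T')$. Its gap $\delta_i(T)=W-\hat w(\hat c)-r'$ can be made arbitrarily close to $W-w(c)+d_i(c)$, which is positive. So \eqref{eq:three} suffices.

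If $d_i(a^*)<0$ for some $i$, then \eqref{eq:three} holds for $(c,\hat c)=(b,a^*)$, because $-\hat w(a^*)=-W+d_i(a^*)+d_j(a^*)<d_j(a^*)$. It remains to treat $d_1(a^*)=d_2(a^*)=0$, in which case $\hat w(a^*)=W$. Since $u\neq\hat u$, we have $d_i(e)\ne0$ for some player $i$ and alternative $e$.
\begin{itemize}
\item If $d_i(e)>0$, then \eqref{eq:three} holds for $(c,\hat c)=(e,a^*)$, because $w(e)\le W$.
\item If $d_i(e)<0$ and $\hat w(e)>0$, then \eqref{eq:three} holds for $(c,\hat c)=(b,e)$.
\item If $d_i(e)<0$ and $\hat w(e)\le0$, take $\langle[a^*],[e]\rangle_i^r$ with $d_i(e)<r<0$. Player $j$'s gap is $W-\hat w(e)-r>0$.
\end{itemize}

\textbf{Step 3: Some test $T$ of length at most three has $a(T)=a^*$ and $\delta_1(T)>0$.} Let $T_0$ be the test from Step 2. If $\delta_1(T_0)>0$, take $T=T_0$. Otherwise $\delta_2(T_0)>0$, and we take $T=\langle T_0,[b]\rangle_2^r$ with $0<r<\min\{\delta_2(T_0),W\}$. By \eqref{eq:gaps}, $\delta_1(T)=W-r>0$.

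\textbf{Step 4: The challenge.} For $0\le\varepsilon<\delta_1(T)$, shift $T$ so that $U_1(T)=G+\varepsilon$. Consider the ladder in which player 1 either stops at $z$ or passes to $T$. At $\hat u$ she strictly prefers to stop, since $\hat U_1(T)=G+\varepsilon-\delta_1(T)<G=\hat U_1(z)$. Player 2 then gets $y_2(\hat u)$, so the ladder is admissible. At $u$, passing is optimal if $\varepsilon=0$ and uniquely optimal if $\varepsilon>0$. It gives player 2 the payoff $W-G-\varepsilon=B-\varepsilon$. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity is Proposition~\ref{prop:nec}. Assume \eqref{eq:C2} and let $u$ be the true profile.

\textbf{Claim 1:} \emph{After any first move, an SPE of the continuation exists, and every such SPE gives player 2 at least $y_2(u)$.}

Each ladder is a finite game of perfect information and so has an SPE. If $\hat u=u$, accepting gives player 2 at least $y_2(u)$ and challenging gives at most $y_2(u)$, so accepting is optimal. If $\hat u\ne u$, choose an SPE of each admissible ladder, including the one in Lemma~\ref{lem:ladder}(ii). By Lemma~\ref{lem:ladder}(i), either that challenge or acceptance is optimal. By Lemma~\ref{lem:ladder}(iii) and \eqref{eq:C2}, every SPE gives player 2 at least
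\[
B=\max w-\min(u_1+\hat u_2)+y_2(\hat u)\ \ge\ \max w-y_1(u)=y_2(u).
\]

\textbf{Claim 2:} \emph{Every SPE has payoffs $y(u)$.}

Player 1 can report $u$ and offer $(a^*,p(a^*)-\varepsilon)$, with $a^*$ efficient and $\varepsilon>0$. This offer is accepted in every SPE and gives her $y_1(u)-\varepsilon$. Her equilibrium payoff is therefore at least $y_1(u)$. Payoffs sum to at most $y_1(u)+y_2(u)$, so Claim 1 gives the result.

\textbf{Claim 3:} \emph{Each efficient $a^*$ is selected by some SPE.}

Let player 1 report $u$ and offer $(a^*,p(a^*))$, let player 2 accept, and use any continuation SPE elsewhere. By Claim 1, no deviation gives player 1 more than $y_1(u)$.
\end{proof}

\subsection{Many-Player Case}

We now allow any number of players and any collusion.

\begin{thm}\label{thm:main}
For every $n\ge2$ and every domain $\Theta$, a division rule is implementable if and only if it is compatible.
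\end{thm}

Fix a compatible rule $y$. We first find an outcome function under which no block gains by lying alone. We then use it to approximate $y$ in all equilibria on any finite set of states. A bidding stage finally removes both the approximation and the finiteness.

\begin{lem}\label{lem:direct}
There is a map $g$ from report profiles in $\Theta^n$ to outcomes such that, at every state $\theta$ and for every block $S$ of $\theta$:
\begin{enumerate}[label=\roman*)]
\item if all players report $\theta$, then $S$ obtains $y_S(\theta)$;
\item if all players outside $S$ report $\theta$, then $S$ obtains at most $y_S(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
At a unanimous profile, select an efficient alternative and transfers that deliver $y$. At any other profile, list the pairs $(\theta^l,S_l)$ such that $S_l$ is a block of $\theta^l$ and all players outside $S_l$ report $\theta^l$. No state appears twice, because the complements of two blocks of one state cover $N$, which would force unanimity. The nonempty sets $N\setminus S_l$ are therefore pairwise disjoint. We need an alternative $a$ and balanced transfers with
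\[
t_{N\setminus S_l}\ge u^l_{S_l}(a)-y_{S_l}(\theta^l)\qquad\text{for all }l.
\]
If some player lies in none of these sets, take any $a$ and let that player balance the budget. Otherwise the list is a conflict. By \eqref{eq:C}, for some $a$ the right-hand sides have a nonpositive sum, so the transfers exist.
\end{proof}

\begin{lem}\label{lem:audit}
For each finite $\Theta_0\subseteq\Theta$ and each $\varepsilon>0$, there is a finite mechanism of perfect information, the \emph{audit} $\Gamma(\Theta_0,\varepsilon)$, in which at every $\theta\in\Theta_0$ every SPE gives every block $S$ a payoff within $\varepsilon$ of $y_S(\theta)$.
\end{lem}

\begin{proof}
\textbf{Step 1: Types.} The \emph{type} of a player whose block is $S$ is the vector
\[
\tau=\bigl(u_S-\Avg(u_S),\ \mathbf 1_S-|S|/n\bigr)\in\R^\A\times\R^n .
\]
The types of all players determine the state. Since $S\ne N$, the second component of $\tau$ is nonzero, and its positive coordinates identify $S$. Hence two types that are positive multiples of each other are equal.

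Let $z_0$ be the uniform lottery with zero transfers, and put $z(\tau)=z_0+\tau/(m\|\tau\|)$, with the Euclidean norm. This is an outcome. For a block of type $\tau$,
\[
U_S(z(\tau'))=U_S(z_0)+\frac{\tau\cdot\tau'}{m\|\tau'\|}.
\]
Let $\mathcal T$ be the finite set of types occurring in $\Theta_0$. By the Cauchy--Schwarz inequality, there is $\gamma>0$ such that, for all distinct $\tau,\tau'\in\mathcal T$, a block of type $\tau$ prefers $z(\tau)$ to $z(\tau')$ by at least $\gamma$.

\textbf{Step 2: The game.} Let $M>0$ bound the payoff difference between any two outcomes in $g(\Theta_0^n)\cup z(\mathcal T)$, for all blocks of all states in $\Theta_0$. Choose in turn $\eta\in(0,1)$, $f>0$ and a positive integer $K$ with
\[
\eta M<\varepsilon,\qquad 4nf<\eta\gamma/n,\qquad M/K<f .
\]
In each round $k=1,\dots,K$, players $1,\dots,n$ successively name a state in $\Theta_0$. Let $\rho^k$ be the resulting profile. After the last round, they successively name types $\tau_1,\dots,\tau_n\in\mathcal T$. Before fines, the outcome is
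\[
\frac{1-\eta}{K}\sum_{k=1}^K g(\rho^k)+\frac{\eta}{n}\sum_{i=1}^n z(\tau_i).
\]
Fines are levied only if $(\tau_i)_{i\in N}$ is the type profile of some $\hat\theta\in\Theta_0$. A block of $\hat\theta$ then \emph{lies} in a round if one of its members names a state other than $\hat\theta$ in that round. Each block pays a small fine $f/K$ for every round in which it lies. Each block that lies in the last round containing a lie also pays a large fine $f$. A fine is borne equally by the members of the block and shared equally among the players outside it, so the budget balances.

\textbf{Step 3: Types are named truthfully.} Fix an SPE at $\theta\in\Theta_0$. Fines total at most $2nf$, so they account for at most $4nf$ of any payoff difference. If all later types are named truthfully, naming a false type costs the mover's block at least $\eta\gamma/n-4nf>0$. By backward induction, each player names her true type after every history. The fines are therefore computed from $\hat\theta=\theta$.

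\textbf{Step 4: A player whose block has not yet lied in the current round names $\theta$.} Take such a player, in block $S$, and assume the statement at all later nodes. Then nobody lies in later rounds. Let $D$ be the set of blocks that have already lied in the current round. At the end of the round, the set of liars is $D$ if she names $\theta$, and $D\cup\{S\}$ if she does not.

If $D\neq\emptyset$, then $S$ receives the same fines from the other blocks in both cases. Lying costs it $f+f/K$ and gains at most $M/K<f$ through $g$. If $D=\emptyset$, lying gains nothing through $g$, by Lemma~\ref{lem:direct}. It makes the net receipt of $S$ from large fines equal to $-f$, the lowest possible value, and it adds a small fine. In both cases lying is strictly worse, which completes the induction.

On the equilibrium path all reports are thus truthful and no fine is paid. Each block's payoff is within $\eta M<\varepsilon$ of $y_S(\theta)$.
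\end{proof}

The \emph{Report-Bid-and-Audit} mechanism has the following timing.
\begin{enumerate}[label=\roman*)]
\item Simultaneously, each player $i$ reports a state $\theta^i\in\Theta$ and a bid $\beta_i\ge0$. Player 1 also names an alternative that is efficient at $\theta^1$.
\item If all bids are zero and the reports agree, the named alternative is selected, with transfers that deliver $y(\theta^1)$. If all bids are zero and the reports differ, the outcome is $g(\theta^1,\dots,\theta^n)$.
\item Otherwise, each player $i$ pays $\beta_i$ to every other player, and $\Gamma(\{\theta^1,\dots,\theta^n\},\varepsilon)$ is played, where $\varepsilon$ is the smallest positive bid.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:nec}. For sufficiency, consider Report-Bid-and-Audit at a state $\theta$.

\textbf{Claim 1:} \emph{Every SPE has payoffs $y(\theta)$.}

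Suppose that all members of a block $S$ report $\theta$, that one of them bids $\beta>0$, and that the others bid zero. Whatever the remaining players do, the audit is played on a set containing $\theta$, with $\varepsilon\le\beta$. By Lemma~\ref{lem:audit}, $S$ obtains at least $y_S(\theta)-\beta-(n-1)\beta$. As $\beta$ is arbitrary, every SPE gives every block at least $y_S(\theta)$. These bounds sum to $\max w$, so all are equalities.

\textbf{Claim 2:} \emph{Each efficient $a^*$ is selected by some SPE.}

Let all players report $\theta$ and bid zero, and let player 1 name $a^*$. Each audit is a finite game of perfect information, so we can choose an SPE of it at $\theta$, whether or not $\theta$ was reported. A deviation by a block $S$ with zero bids is unprofitable by Lemma~\ref{lem:direct}. After a deviation with a positive bid, $\theta$ is still reported by the players outside $S$, so the audit gives $S$ at most $y_S(\theta)+\varepsilon$. Through the bids, $S$ pays at least $\varepsilon$ to these players and receives nothing from them. This deviation is also unprofitable.
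\end{proof}

\section{Implications for TU-game Solutions}\label{sec:TU}

Following \citet{FKNR}, associate with a profile $u=(u_i)_{i\in N}$ the game $v(S)=\max u_S$, and the game $\tilde v$ that agrees with $v$ except that $\tilde v(\{i\})=\Avg(u_i)$. The CIS value \citep{DF} of the latter game is
\[
\mathrm{CIS}_i(\tilde v)=\Avg(u_i)+\frac1n\bigl(\max w-\Avg(w)\bigr).
\]
We call a division rule on the domain of all profiles without collusion a \emph{solution}.

\subsection{Two-Player Solutions}

For a two-player solution $y$, let $V(q)=y_1(q,-q)$ be player 1's payoff when interests are exactly opposed.

\begin{prop}\label{prop:V}
A two-player solution is implementable if and only if $V$ is nondecreasing in each coordinate and, at every profile,
\[
y_1(u)\ge V(u_1)\qquad\text{and}\qquad y_2(u)\ge -V(-u_2).
\]
\end{prop}

\begin{proof}
Note that $y_2(q,-q)=-V(q)$. Applying \eqref{eq:C2} to $(q,-q)$ and $(q',-q')$ gives $V(q)-V(q')\ge\min(q-q')$, so $V$ is nondecreasing. Applying it to $u$ and $(u_1,-u_1)$, and to $(-u_2,u_2)$ and $u$, gives the two bounds.

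Conversely, $V(q+c)=V(q)+c$ for scalars $c$, and $u_1\ge-\hat u_2+\min(u_1+\hat u_2)$. Hence $y_1(u)+y_2(\hat u)\ge V(u_1)-V(-\hat u_2)\ge\min(u_1+\hat u_2)$, and Theorem~\ref{thm:two} applies.
\end{proof}

The arbitrator must thus fix a pair of guarantees, and can divide the surplus above them in any way she likes. The CIS value of $\tilde v$ has $V(q)=\Avg(q)$, and the Shapley value of $v$ has $V(q)=(\max q+\min q)/2$. By contrast, selecting an efficient alternative without compensation is not implementable. If $q$ is the indicator of one alternative, that rule has $y_1(q,-2q)+y_2(2q,-q)=-1$, in violation of \eqref{eq:C2}.

\subsection{The Shapley Value}

Let $\Theta_k$ be the set of all states whose blocks have at most $k$ members. The \emph{Shapley rule} treats each block as one player. It gives each block its Shapley value \citep{Sh} in the game where a set $\mathcal C$ of blocks has worth $\max\sum_{S\in\mathcal C}u_S$.

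\begin{prop}\label{prop:half}
Let $n\ge3$ and $1\le k\le n-1$. Then:
\begin{enumerate}[label=\roman*)]
\item if $k<n/2$, every division rule on $\Theta_k$ is implementable;
\item if $k\ge n/2$, the Shapley rule on $\Theta_k$ is not implementable.
\end{enumerate}
\end{prop}

\begin{proof}
If $k<n/2$, the complements of any two blocks intersect. There is no conflict, and Theorem~\ref{thm:main} gives (i).

For (ii), take $S$ with $|S|=\lfloor n/2\rfloor$ and a nonconstant $q\in\R^\A$. In state $\theta$, the block $S$ has utility $q$, and $N\setminus S$ is split into two blocks, each with utility $-q$. The marginal contribution of $S$ is $\max q$ when it comes first and $\min q$ otherwise, so $y_S(\theta)=(\max q+2\min q)/3$. In state $\theta'$, the blocks are $S$ and $N\setminus S$, with utilities $q$ and $-q$, so $y_{N\setminus S}(\theta')=-(\max q+\min q)/2$. Both states lie in $\Theta_k$, and
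\[
y_S(\theta)+y_{N\setminus S}(\theta')=\frac{\min q-\max q}{6}<0=\min(q-q).
\]
This violates \eqref{eq:C}.
\end{proof}

\subsection{The CIS Value}

We next ask which solutions can be delivered no matter who colludes.

\begin{definition}[Collusion-proof solution]
A solution $\varphi$ is \emph{collusion-proof} if there is one mechanism such that, for every profile $u$ and every partition into blocks, every SPE gives each block $S$ the payoff $\sum_{i\in S}\varphi_i(u)$, and each efficient alternative is selected by some SPE.
\end{definition}

\begin{thm}\label{thm:cp}
Let $n\ge3$. A solution $\varphi$ is collusion-proof if and only if there are a lottery $\lambda\in\Delta(\A)$, constants $\kappa_i$ summing to zero, and functions $s_i:\R^\A\to[0,\infty)$ such that
\begin{equation}\label{eq:form}
\varphi_i(u)=\lambda\cdot u_i+\kappa_i+s_i\Bigl(\sum_{j\in N}u_j\Bigr)\qquad\text{for all }i\text{ and }u.
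\end{equation}
\end{thm}

\begin{proof}
If \eqref{eq:form} holds, then $y_S=\sum_{i\in S}\varphi_i$ depends only on the state, and $y_S\ge\lambda\cdot u_S+\sum_{i\in S}\kappa_i$. In a conflict, the constants cancel because the sets $N\setminus S_l$ partition $N$. Thus $\sum_l y_{S_l}(\theta^l)\ge\lambda\cdot\sum_l u^l_{S_l}$, which implies \eqref{eq:C}. Theorem~\ref{thm:main} then applies. We prove the converse in three steps.

\textbf{Step 1: Additivity.} With blocks $\{i\}$ and $N\setminus\{i\}$, the game depends only on $u_i$ and $w$. Hence $\varphi_i(u)=F_i(u_i,w)$ for some function $F_i$. Fix $i\ne j$ and $q,q',h,w\in\R^\A$. As $n\ge3$, we can choose the other players' utilities so that total utility is $w$ both when $(u_i,u_j)=(q+h,q')$ and when $(u_i,u_j)=(q,q'+h)$. The other players' payoffs and the total payoff are the same in the two cases, so
\[
F_i(q+h,w)-F_i(q,w)=F_j(q'+h,w)-F_j(q',w).
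\]
This increment therefore depends only on $h$ and $w$. Call it $L_w(h)$. It is additive in $h$, and $F_i(q,w)=F_i(0,w)+L_w(q)$.

\textbf{Step 2: The lottery.} Consider two states with blocks $\{i\}$ and $N\setminus\{i\}$. In the first, $u_i=q$ and total utility is $w$. In the second, $u_i=q'$ and total utility is $0$. Applying Proposition~\ref{prop:nec} to the block $\{i\}$ of the first and the block $N\setminus\{i\}$ of the second gives
\begin{equation}\label{eq:F}
F_i(q,w)-F_i(q',0)\ge\min(q-q').
\end{equation}
With $w=0$ this says that $L_0(h)\ge\min h$. Replacing $h$ by $-h$ gives $L_0(h)\le\max h$. The additive map $L_0$ is thus continuous, hence linear, and these bounds show that $L_0(h)=\lambda\cdot h$ for some $\lambda\in\Delta(\A)$. Put $\kappa_i=F_i(0,0)$. These constants sum to zero.

\textbf{Step 3: The lottery does not depend on $w$.} Taking $q'=q$ in \eqref{eq:F} gives
\[
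L_w(q)-\lambda\cdot q\ge\kappa_i-F_i(0,w)\qquad\text{for all }q.
\]
An additive function that is bounded below is zero, as one sees by evaluating it at integer multiples of $q$. Hence $L_w(q)=\lambda\cdot q$ and $s_i(w):=F_i(0,w)-\kappa_i\ge0$, which gives \eqref{eq:form}.
\end{proof}

A solution is \emph{symmetric} if players with the same utility receive the same payoff. It is \emph{neutral} if relabeling the alternatives does not change payoffs.

\begin{cor}\label{cor:CIS}
Let $n\ge3$. The symmetric collusion-proof solutions are exactly
\begin{equation}\label{eq:lambda}
\varphi_i^\lambda(u)=\lambda\cdot u_i+\frac1n(\max w-\lambda\cdot w),\qquad\lambda\in\Delta(\A).
\end{equation}
The only one that is also neutral is the CIS value of $\tilde v$.
\end{cor}

\begin{proof}
Each $\varphi^\lambda$ is symmetric and has the form \eqref{eq:form}. Conversely, evaluate \eqref{eq:form} at the profile where every $u_i$ equals $w/n$. Symmetry and efficiency give $\kappa_i+s_i(w)=(\max w-\lambda\cdot w)/n$. Since $\varphi_1^\lambda(q,-q,0,\dots,0)=\lambda\cdot q$, neutrality holds exactly when $\lambda$ is uniform.
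\end{proof}

In particular, no convex combination of the Shapley value of $v$ and the CIS value of $\tilde v$ that gives positive weight to the former is collusion-proof. Such a combination is symmetric and neutral, and it differs from the CIS value at $(q,0,\dots,0)$ for nonconstant $q$.

\section{Price, Order and Choose}\label{sec:POC}

The solutions \eqref{eq:lambda} do not need the general mechanism. Fix $\lambda\in\Delta(\A)$ and an order of the players. In \emph{$\lambda$-P\&C}, each player but the last proposes in turn a price vector $p\in\R^\A$ with $\lambda\cdot p=0$. The last player selects an alternative $a$, and each proposer receives her price $p(a)$ from her successor. For uniform $\lambda$, this is the mechanism of \citet{EN}. The next lemma extends their analysis to blocks. Write $\sigma=\max w-\lambda\cdot w\ge0$.

\begin{lem}\label{lem:PC}
In every SPE of $\lambda$-P\&C, the block $F$ whose last member moves earliest obtains $\lambda\cdot u_F+\sigma$, and every other block $S$ obtains $\lambda\cdot u_S$. Each efficient alternative is selected by some SPE.
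\end{lem}

\begin{proof}
At a given node, call a block \emph{active} if one of its members has yet to move. Let $\tilde u_S$ be $u_S$ plus the net receipts of $S$ under the prices already set, so that $\lambda\cdot\tilde u_S=\lambda\cdot u_S$. Let $\tilde w$ be the sum of $\tilde u_S$ over active blocks. We prove the statement for the active blocks of each subgame, with $\tilde w$ in place of $w$, by backward induction. It is immediate at the last move.

Suppose that the proposer's block $S$ has a later member. Her prices then change neither the set of active blocks nor $\tilde w$. All her proposals give the same payoffs, and the statement carries over.

Otherwise $S$ is the active block that finishes first. Let $R=\tilde w-\tilde u_S$. After a proposal $p$, the induction hypothesis says that a maximizer $a$ of $R-p$ is selected and that each other active block $S'$ gets at least $\lambda\cdot u_{S'}$. The payoff of $S$ is
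\[
\tilde w(a)-\max(R-p)\le\max\tilde w-\lambda\cdot R=\lambda\cdot u_S+\max\tilde w-\lambda\cdot\tilde w .
\]
Let $a^*$ maximize $\tilde w$, and consider $p=R-\lambda\cdot R-\varepsilon(\mathbf 1_{a^*}-\lambda(a^*))$. For $\varepsilon>0$ this forces $a^*$ and brings $S$ within $\varepsilon$ of the bound. Hence $S$ attains the bound in every SPE, which leaves exactly $\lambda\cdot u_{S'}$ to each other active block. For $\varepsilon=0$, the vector $R-p$ is constant, so some continuation SPE selects $a^*$ and attains the bound. With any continuation SPE after other proposals, this gives an SPE selecting $a^*$.
\end{proof}

The \emph{Price-Order-and-Choose} mechanism first allocates the role of leader, an idea that goes back to \citet{M81}. Its timing is as follows.
\begin{enumerate}[label=\roman*)]
\item The players play P\&C in the order $1,\dots,n$, with $N$ as the set of alternatives and uniform weights. The selected player is the leader, and the associated prices are paid.
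\item The leader chooses an order of the players.
\item The players play $\lambda$-P\&C over $\A$ in that order.
\end{enumerate}
It is deterministic and has perfect information.

\begin{thm}\label{thm:POC}
For every profile and every partition into blocks, every SPE of Price-Order-and-Choose gives each block $S$ the payoff $\sum_{i\in S}\varphi^\lambda_i(u)$, and each efficient alternative is selected by some SPE.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:PC}, the leader's block captures $\sigma$ if she puts its members first, and no order gives it more. Apart from first-stage prices, every continuation SPE with leader $j$ thus gives block $S$ the payoff $\lambda\cdot u_S+\sigma\mathbf 1_S(j)$. The sum of these payoffs does not depend on $j$. Lemma~\ref{lem:PC}, applied to the first stage, therefore gives each block its average over $j$, namely $\lambda\cdot u_S+|S|\sigma/n$. The same lemma provides equilibria of both pricing stages, and the final one can be chosen to select any efficient alternative.
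\end{proof}

\section{Conclusion}\label{sec:concl}

With balanced transfers, compatibility is the only constraint on how an efficient mechanism divides the surplus. Against small coalitions it imposes nothing. With two players it amounts to a pair of monotone guarantees. With more players and arbitrary collusion, it forces a common reference lottery and singles out the CIS value among symmetric and neutral solutions.

Three questions remain. First, the mechanism of Theorem~\ref{thm:main} uses lotteries and one simultaneous stage, in which best replies to non-equilibrium reports need not exist. It is thus open to the critique of \citet{J}. Theorems~\ref{thm:two} and~\ref{thm:POC} avoid lotteries and simultaneous moves, and we do not know whether every compatible rule can be implemented without them. Second, we assume exact common knowledge and no renegotiation of outcomes, and we claim no robustness to the perturbations of \citet{AFHKT}. Third, bounds on transfers would restrict the ladders and the fines, and the counterpart of \eqref{eq:C} under such bounds is open.

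\end{document}
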